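\documentclass[manuscript,screen,acmsmall,nonacm]{acmart}

\usepackage{amsmath}
\usepackage{stmaryrd}
\usepackage{xspace}
\newcommand{\cocon}{\textsc{Cocon}\xspace}
\newcommand{\kw}[1]{\mathtt{#1}}
\newcommand{\sem}[1]{\llbracket #1 \rrbracket}
\newcommand{\cbox}[1]{\lceil #1 \rceil}
\newcommand{\unq}[1]{\lfloor #1 \rfloor}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Syn}{\mathbb{C}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\Univ}{\mathsf{U}}
\newcommand{\LF}{\mathsf{LF}}
\newcommand{\Ty}{\mathsf{Ty}}
\newcommand{\Tm}{\mathsf{Tm}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\Ctx}{\mathsf{Ctx}}
\newcommand{\Sch}{\mathsf{Sch}}
\newcommand{\Bx}{\mathsf{Box}}
\newcommand{\Gen}{\mathsf{Gen}}
\newcommand{\Ind}{\mathsf{Ind}}
\newcommand{\Pat}{\mathsf{Pat}}
\newcommand{\rec}{\mathsf{rec}}
\newcommand{\Rec}{\mathsf{Rec}}
\newcommand{\dd}{\breve{\tau}}
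\newcommand{\To}{\Rightarrow}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A Complete Presheaf Model of Contextual Types with Universes and Recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hu, Pientka and Sch\"opp interpret a fragment of the contextual modal type theory \cocon in presheaves and state that definitionally equal expressions have equal denotations. Their fragment has one fixed signature and no universes. We treat \cocon over an arbitrary LF signature, with an infinite hierarchy of universes and a general class of recursors. We determine exactly when the interpretation is sound, and we prove the converse of soundness: there is a single presheaf model in which two expressions have the same denotation if and only if they are definitionally equal. In this model computation-level function types denote full function spaces, so the result also extends Friedman's completeness theorem from simple types to dependent types with universes. The domain category is the term model of LF extended by generic symbols, and the universes consist of all small nonempty sets. We show that completeness fails for the plain term model and for universes containing the empty set. Strengthening, injectivity of type constructors and canonicity follow without a normalisation proof for \cocon.
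\end{abstract}

\maketitle

\section{Introduction}

When are two programs that compute with syntax the same? A type theory answers by its definitional equality, a model answers by its denotations, and one would like the two answers to agree. We study this question for programs over higher-order abstract syntax (HOAS). In the logical framework LF \citep{HHP93}, for example, simply typed lambda-terms are represented by the following signature:
\[
\begin{array}{l@{\qquad}l}
\kw{ty} : \mathsf{type} & \kw{trm} : \kw{ty}\to\mathsf{type}\\
\kw{o} : \kw{ty} & \kw{lam} : \Pi a,b{:}\kw{ty}.\ (\kw{trm}\,a\to\kw{trm}\,b)\to\kw{trm}\,(\kw{arr}\,a\,b)\\
\kw{arr} : \kw{ty}\to\kw{ty}\to\kw{ty} & \kw{app} : \Pi a,b{:}\kw{ty}.\ \kw{trm}\,(\kw{arr}\,a\,b)\to\kw{trm}\,a\to\kw{trm}\,b
\end{array}
\]
Binders are represented by LF functions, so these functions must not be able to inspect their arguments. Contextual types \citep{NPP08} move inspection to a second level, where $\cbox{\Psi\vdash A}$ is the type of LF terms of type $A$ with free variables in $\Psi$. In \cocon \citep{PTAFZ19}, this second level is a dependent type theory with universes, first-class contexts and recursion over contextual objects. We call the two levels the \emph{domain level} and the \emph{computation level}.

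Building on the presheaf semantics of HOAS by \citet{Hofmann99}, \citet{PS20} and \citet{HPS22} interpret contextual types by a comonad $\flat$ that takes closed elements. The main theorem of \citet{HPS22} is the soundness of this interpretation for the signature above, without universes, and with recursion over terms whose type index is closed. Presheaves have also been used to normalise layered modal type theories \citep{HP23}. This leaves open whether the semantics covers the whole of \cocon, and whether it can reflect definitional equality as well as preserve it.

In this paper, we answer both questions positively. We allow any countable LF signature, an infinite hierarchy of universes, and any recursor whose clauses do not overlap and whose recursive calls are well-founded. This includes mutual recursion and open indices. We construct one presheaf model in which
\[
\Gamma\vdash t\equiv t':\tau \quad\text{if and only if}\quad \sem{t}=\sem{t'},
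\]
and likewise for all other equality judgements (Theorem~\ref{thm:complete}). We also give a necessary and sufficient condition for soundness over a given domain category (Theorem~\ref{thm:sound}). It reveals that one recursor of \citet{HPS22}, as printed, is not sound for the term model (Example~\ref{ex:fail}). Our model interprets their rules without change.

Since computation types denote plain sets and their function types contain all functions, our theorem belongs to the line of work begun by \citet{Friedman75}. He showed that the full type hierarchy over an infinite set is complete for the simply typed $\beta\eta$-calculus. \citet{BS91} obtain such results by inverting evaluation, and \citet{BB02} extend Friedman's argument to System~F. For extensional dependent type theory, \citet{AR11} prove completeness for a class of Kripke models. We do not know of an earlier Friedman theorem for dependent types with universes.

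We take from Friedman the idea of a partial surjection from semantic values onto terms, and we index it by contexts in the manner of Kripke logical relations \citep{MM91}. Three further ingredients are needed. First, a product of nonempty sets determines its factors, so a set can be read back as a \emph{type}. Second, we strengthen surjectivity to an extension property like that of flabby sheaves, which removes the need to know in advance that weakening is injective. Third, we add free generic symbols to LF, so that recursors can be defined from the canonical forms of LF alone.

Sections~\ref{sec:psh} and~\ref{sec:syntax} fix the semantic and syntactic setting, and Section~\ref{sec:models} proves soundness. Section~\ref{sec:generic} constructs the domain category, and Section~\ref{sec:complete} proves completeness. In Section~\ref{sec:term} we return to the plain term model. It is complete for closed programs of contextual type, but its full equational theory need not even be recursively enumerable. Throughout, we work in ZFC with inaccessible cardinals $\kappa_0<\kappa_1<\cdots$.

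\section{Presheaves over Models of LF}\label{sec:psh}

We use categories with families (CwFs) with $\Pi$-types satisfying $\beta$ and $\eta$ \citep{Dybjer95,Hofmann97}. We write $\top$ for the terminal object, $\Ty(\Psi)$ and $\Tm(\Psi,A)$ for types and terms, $A\{\sigma\}$ for substitution, and $\Psi.A$ for comprehension. Morphisms preserve all structure strictly. An \emph{item} of a CwF is an object, a morphism, a type or a term, together with the objects and the type that classify it.

Let $\LF(\Sigma)$ be the CwF of LF expressions over a signature $\Sigma$, modulo $\beta\eta$-equality. Signatures may be infinite, provided that each symbol depends hereditarily on only finitely many others. We rely on two standard facts.
\begin{description}
\item[(LF1)] $\LF(\Sigma)$ is initial among CwFs with $\Pi$-types and an interpretation of $\Sigma$ \citep{Streicher91,Hofmann97}.
\item[(LF2)] Each item of $\LF(\Sigma)$ has a unique canonical ($\beta$-normal, $\eta$-long) form, and the typing of canonical forms is syntax-directed \citep{HP05,HL07}. A canonical term of atomic type is a variable or a constant, its \emph{head}, applied to canonical arguments.
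\end{description}
By (LF2), weakening is injective in $\LF(\Sigma)$. Moreover, an inclusion $\Sigma\subseteq\Sigma'$ embeds $\LF(\Sigma)$ into $\LF(\Sigma')$, and the image consists of the items whose canonical forms mention only $\Sigma$.

For a small CwF $\DD$, let $\hat\DD$ be its category of presheaves and $\mathrm{y}$ the Yoneda embedding. Let $\Omega X$ be the constant presheaf on a set $X$, and let $\flat F=\Omega(F(\top))$. A type $A\in\Ty(\Psi)$ gives a dependent presheaf $\hat A$ over $\mathrm{y}\Psi$, whose value at $\sigma:\Phi\to\Psi$ is $\Tm(\Phi,A\{\sigma\})$.

\begin{lemma}\label{lem:const}
The functor $\Omega$ is full and faithful, and it sends products of families of sets to dependent products in $\hat\DD$. Furthermore,
$\flat\big((u:\mathrm{y}\Psi)\to\hat A\,u\big)\cong\Omega\,\Tm(\Psi,A)$.
\end{lemma}
\begin{proof}
Over a category with a terminal object, a natural family of maps between constant presheaves is the same as its component at that object. Applied to $\DD$ this gives the first claim, and applied to the slices $\DD/\Phi$ it gives the second. The closed elements of the displayed function type are the sections of $\hat A$. By the Yoneda lemma these correspond to the elements of $\hat A$ over $\mathrm{id}_\Psi$.
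\end{proof}

In the interpretation of \citet{HPS22}, all computation-level variables are crisp, that is, they range over presheaves of the form $\flat F$. By the lemma, computation types then denote constant presheaves, and computations denote ordinary functions between sets. We therefore describe denotations by their values at $\top$. Two of them are equal in $\hat\DD$ exactly when these values are equal.

\section{Contextual Modal Type Theory with Universes}\label{sec:syntax}

We present \cocon as a generalised algebraic theory \citep{Cartmell86}, as is done for Martin-L\"of type theory by \citet{Coquand19}. Operators are fully annotated, substitution is an operator, and the syntax is the initial model. We write named variables and omit annotations, but we do not study their reconstruction. Expressions are always taken modulo definitional equality $\equiv$.

\subsection{The Two Levels}

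Fix a countable LF signature $\Sigma$ and countably many schemas. A \emph{schema} $S$ is either $\kw{ctx}$, which allows every declaration, or is given by a countable set of \emph{elements} $\Phi\vdash B$ over $\Sigma$, in which case it allows the declarations $x{:}B\{\sigma\}$.

The computation level is a CwF. It has contexts $\Gamma$, substitutions $s:\Gamma\to\Gamma'$, domains of discourse $\dd$, and terms $t:\dd$. For each $\Gamma$, the domain level is a CwF $\Syn_\Gamma$ with $\Pi$-types and an interpretation of $\Sigma$. It has contexts $\Psi$, substitutions $\sigma$, types $A$, and terms $M$. There are also the following predicates, whose proofs are irrelevant.
\begin{itemize}
\item \emph{$M$ is a variable.} The last variable of $\Psi,x{:}A$ is a variable, and variables are closed under weakening.
\item \emph{$\Psi\in S$.} We have $\cdot\in S$. If $\Psi\in S$ and $S$ allows $x{:}A$, then $(\Psi,x{:}A)\in S$.
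\item \emph{$\dd$ is a type}, and \emph{has level $k$}. The domains in Fig.~\ref{fig:formers} other than schemas are types, and so are the elements of universes. We write $\tau$ for types. Contextual types have level $0$, and $\Univ_k$ has level $k+1$. A function type has the maximum of the levels of its two parts, where a schema counts as $0$.
\end{itemize}
Each row of Fig.~\ref{fig:formers} specifies a bijection, and thereby introduction, elimination, $\beta$- and $\eta$-rules. In particular we include $\eta$ for computation-level functions, as any completeness theorem for these models must. The usual unboxing $\unq{t}_\sigma$ is $\unq{t}\{\sigma\}$. All operators and predicates are stable under computation-level substitution, which we write $e[s]$.

\begin{figure}[htb]
\[
\begin{array}{l@{\qquad}l@{\qquad}l}
\text{Domain of discourse} & \text{Its terms in $\Gamma$ correspond to} & \text{Notation}\\ \hline
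S & \text{contexts $\Psi$ of $\Syn_\Gamma$ with $\Psi\in S$} & \text{implicit}\\
\cbox{\Psi\vdash A} & \text{terms } \Gamma;\Psi\vdash M:A & \cbox{M},\ \unq{t}\\
\cbox{\Psi\vdash_v A} & \text{variables } \Gamma;\Psi\vdash M:A & \cbox{M},\ \unq{t}\\
(y:\dd)\To\tau & \text{terms } \Gamma,y{:}\dd\vdash t:\tau & \mathsf{fn}\ y\To t,\ \ t\,t'\\
\Univ_k & \text{types of level $k$ in $\Gamma$} & \text{implicit}
\end{array}
\]
\caption{Domains of discourse and their terms}\label{fig:formers}
\end{figure}

\subsection{Recursors}

A computation-level context or substitution is \emph{first-order} if it is formed without function types, universes and recursors. Thus a first-order context declares only context variables and variables of contextual type.

\begin{definition}
A \emph{recursion scheme} consists of first-order contexts $\Delta_1,\dots,\Delta_m$ and finitely many clauses. Clause $j$ consists of a first-order context $\Theta_j$ and first-order substitutions $\pi_0,\pi_1,\dots,\pi_n$, each from $\Theta_j$ to one of the $\Delta_i$. We call $\pi_0$ the \emph{pattern} and the others the \emph{calls}. The number $n$ and the $\pi_l$ depend on $j$.
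\end{definition}

A \emph{motive} in $\Gamma$ is a list $\vec\tau$ of types, with $\tau_i$ in context $\Gamma,\Delta_i$. If $\pi$ has target $\Delta_i$, we write $\vec\tau[\pi]$ for $\tau_i[\pi]$. Writing $(\Theta)\To\tau$ for an iterated function type, we put
\begin{equation}\label{eq:rectype}
\begin{aligned}
\beta_j(\vec\tau)&=(\Theta_j)\To\vec\tau[\pi_1]\To\cdots\To\vec\tau[\pi_n]\To\vec\tau[\pi_0],\\
\iota_i(\vec\tau)&=\beta_1(\vec\tau)\To\beta_2(\vec\tau)\To\cdots\To(\Delta_i)\To\tau_i .
\end{aligned}
\end{equation}
The scheme adds terms $\Gamma\vdash\rec_i^{\vec\tau}:\iota_i(\vec\tau)$. For each clause it adds, in the context of branches $\vec b$ and pattern variables $\theta:\Theta_j$, the equation
\begin{equation}\label{eq:rec}
\rec\ \vec b\ \pi_0\ \equiv\ b_j\ \theta\ (\rec\ \vec b\ \pi_1)\cdots(\rec\ \vec b\ \pi_n).
\end{equation}
Here each $\rec$ carries the index of the target of its last argument. A \emph{presentation} consists of $\Sigma$, the schemas, and countably many recursion schemes.

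\begin{example}\label{ex:known}
The recursor of \citet{PTAFZ19} is for untyped terms $\kw{tm}$ with constructors $\kw{app}$ and $\kw{lam}$, and for the schema $S$ with the one element $\cdot\vdash\kw{tm}$. It has $\Delta=(\psi{:}S,\ y{:}\cbox{\psi\vdash\kw{tm}})$ and three clauses:
\[
\begin{array}{l@{\qquad}l@{\qquad}l}
\text{Pattern variables besides $\psi$} & \text{Pattern} & \text{Calls}\\ \hline
p:\cbox{\psi\vdash_v\kw{tm}} & (\psi,\cbox{\unq{p}}) & \text{none}\\
m,n:\cbox{\psi\vdash\kw{tm}} & (\psi,\cbox{\kw{app}\,\unq{m}\,\unq{n}}) & (\psi,m),\ (\psi,n)\\
m:\cbox{\psi,x{:}\kw{tm}\vdash\kw{tm}} & (\psi,\cbox{\kw{lam}\,\lambda x.\unq{m}}) & ((\psi,x{:}\kw{tm}),m)
\end{array}
\]
The two recursors of \citet{HPS22} are for the signature in the introduction and the schema $\kw{ctx}$. One has $\Delta=(\psi{:}\kw{ctx},\ y{:}\cbox{\psi\vdash\kw{ty}})$, with clauses for $\kw{o}$ and $\kw{arr}$. The other has $\Delta=(\psi{:}\kw{ctx},\ z{:}\cbox{\cdot\vdash\kw{ty}},\ y{:}\cbox{\psi\vdash\kw{trm}\,\unq{z}_\cdot})$, with clauses for variables, $\kw{lam}$ and $\kw{app}$.
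\end{example}

\begin{example}\label{ex:second}
Let $\Sigma$ be finite and second-order, so that the arguments of constants bind only variables of atomic type. There is a mutual recursor with open indices, in the spirit of \citet{PA15}. For each type family $a:\Pi\Phi_a.\mathsf{type}$, let $S$ have the element $\Phi_a\vdash a\,\vec x$, and let
\[
\Delta_a=(\psi{:}S,\ \vec m{:}\cbox{\psi\vdash\Phi_a},\ y{:}\cbox{\psi\vdash a\,\unq{\vec m}}),
\]
where $\cbox{\psi\vdash\Phi}$ stands for one contextual type for each declaration of $\Phi$. Each family has a variable clause without calls. Each constant $c:\Pi\Phi.\,a\,\vec M$ has a clause with pattern variables $\psi$ and $\vec n{:}\cbox{\psi\vdash\Phi}$, whose pattern consists of $\psi$, the instances of $\vec M$, and $c\,\unq{\vec n}$. It has one call for each argument, made on the body of that argument, in $\psi$ extended by the variables the argument binds.
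\end{example}

\section{From Contextual Types to Presheaves}\label{sec:models}

\subsection{Interpreting the Two Levels}

\begin{definition}
A \emph{domain model} is a CwF $\DD\in V_{\kappa_0}$ with $\Pi$-types and an interpretation of $\Sigma$, together with subsets $\Var(\Psi,A)\subseteq\Tm(\Psi,A)$ and sets of objects $\Ctx_S$ that are closed under the rules for variables and schemas. It is \emph{inhabited} if every $\Var(\Psi,A)$ is nonempty. The \emph{term model} $\LL$ is $\LF(\Sigma)$ with the least such sets.
\end{definition}

We consider two choices of universes. The \emph{ordinary} universes are $\UU_k=V_{\kappa_k}$. If $\DD$ is inhabited, we may instead use the \emph{nonempty} universes $\UU_k=V_{\kappa_k}\setminus\{\emptyset\}$. In both cases $\UU_k\in\UU_{k+1}$ and $\UU_k\subseteq\UU_{k+1}$. Also $\UU_k$ is closed under products of families, using the axiom of choice in the second case. It is convenient to fix tagged copies of the sets provided by $\DD$:
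\begin{gather*}
\Sch(S)=\{\langle2,(S,\Psi)\rangle\mid\Psi\in\Ctx_S\},\qquad
\Bx(\Psi,A)=\{\langle3,(\Psi,A,M)\rangle\mid M\in\Tm(\Psi,A)\},\\
\Bx_v(\Psi,A)=\{\langle4,(\Psi,A,M)\rangle\mid M\in\Var(\Psi,A)\}.
\end{gather*}
We suppress the tags when writing elements.

A context $\Gamma$ denotes a set of environments $\gamma$. A domain of discourse denotes a function $\sem\Gamma\to\UU_k$ for some $k$, and having level $k$ means that its values lie in $\UU_k$. A term denotes a dependent function, and a substitution denotes a function that acts by precomposition. A domain-level expression denotes a function from $\sem\Gamma$ to items of $\DD$. Domain-level operators and predicates are interpreted pointwise. The remaining clauses are in Fig.~\ref{fig:interp}.

\begin{figure}[htb]
\begin{align*}
\sem{\cdot}&=\{*\} & \sem{\Gamma,y{:}\dd}&=\{(\gamma,x)\mid\gamma\in\sem\Gamma,\ x\in\sem\dd\gamma\}\\
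\sem{S}\gamma&=\Sch(S) & \sem{\cbox{\Psi\vdash A}}\gamma&=\Bx(\sem\Psi\gamma,\sem A\gamma)\\
\sem{\Univ_k}\gamma&=\UU_k & \sem{\cbox{\Psi\vdash_v A}}\gamma&=\Bx_v(\sem\Psi\gamma,\sem A\gamma)\\
&& \sem{(y:\dd)\To\tau}\gamma&=\textstyle\prod_{x\in\sem\dd\gamma}\sem\tau(\gamma,x)
\end{align*}
\caption{Interpretation of computation-level contexts and types}\label{fig:interp}
\end{figure}

The bijections of Fig.~\ref{fig:formers} are interpreted by tagging, by currying, and by the identity. They commute with precomposition, and the domain-level equations hold pointwise because they hold in $\DD$. We thus have a model of the calculus without recursors. By Lemma~\ref{lem:const}, it is the interpretation in $\hat\DD$ of \citet{HPS22}, with the constant presheaves $\Omega\UU_k$ added as universes.

\subsection{Interpreting Recursors}

Given a scheme, form the disjoint unions $\Ind=\bigsqcup_i\sem{\Delta_i}$ and $\Pat=\bigsqcup_j\sem{\Theta_j}$. Each $\theta\in\Pat$ determines elements $\pi_0\theta,\dots,\pi_n\theta$ of $\Ind$. We say that, in $\DD$, the scheme is
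\begin{itemize}
\item \emph{deterministic} if $\pi_0:\Pat\to\Ind$ is injective;
\item \emph{covering} if $\pi_0:\Pat\to\Ind$ is surjective;
\item \emph{terminating} if the relation given by $\pi_l\theta\prec\pi_0\theta$ for $l\geq1$ is well-founded.
\end{itemize}
Elements of $\Ind$ outside the image of $\pi_0$ are \emph{stuck}. A \emph{semantic motive} is a function $P:\Ind\to\UU_k$ for some $k$. We write $I_i(P)$ for the iterated product obtained by interpreting \eqref{eq:rectype} with $P$ in place of $\vec\tau$. A \emph{presheaf model} is an extension of the interpretation above to a model of the whole calculus.

\begin{theorem}[Soundness]\label{thm:sound}
Let $\DD$ be a domain model.
\begin{enumerate}
\item With ordinary universes, a presheaf model over $\DD$ exists if and only if every scheme is deterministic, terminating and covering in $\DD$.
\item If $\DD$ is inhabited, then with nonempty universes a presheaf model over $\DD$ exists if and only if every scheme is deterministic and terminating in $\DD$. The values of the recursors on stuck arguments may be prescribed freely.
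\end{enumerate}
In a presheaf model, every derivable judgement holds. In particular, definitionally equal expressions have equal denotations.
\end{theorem}
\begin{proof}
Assume the conditions. In case (2), choose for each semantic motive any \emph{defaults} $R_i(P)\in I_i(P)$, which is possible since this set is nonempty. For branches $\vec B$, define by well-founded recursion
\begin{equation}\label{eq:Rec}
\Rec(P)\,\vec B\,\delta=
\begin{cases}
B_j\ \theta\ \big(\Rec(P)\,\vec B\,(\pi_1\theta)\big)\cdots\big(\Rec(P)\,\vec B\,(\pi_n\theta)\big) & \text{if }\delta=\pi_0\theta,\ \theta\in\sem{\Theta_j},\\
R_i(P)\ \vec B\ \delta & \text{if $\delta\in\sem{\Delta_i}$ is stuck.}
\end{cases}
\end{equation}
This is unambiguous by determinism. In case (1) the second line does not occur. Let $\sem{\rec_i^{\vec\tau}}\gamma$ be the $i$-th component $\Rec_i(P)$, for $P=\sem{\vec\tau}(\gamma,-)$. It depends on $\gamma$ only through $P$, so it is stable under substitution, and it satisfies \eqref{eq:rec} by definition. Initiality of the syntax gives the last assertion.

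Conversely, suppose that a model exists. Take a context of variables $q_i:(\Delta_i)\To\Univ_0$ and the motive given by these variables. We obtain, for every $P:\Ind\to\UU_0$, functions satisfying the first line of \eqref{eq:Rec} for all branches and all $\theta$.
\begin{itemize}
\item Let $P$ be constantly $\{0,1\}$, and let the branches return $1$ at one $\theta\in\Pat$ and $0$ elsewhere. Then no other $\theta'$ can have $\pi_0\theta'=\pi_0\theta$.
\item Let $P$ be constantly $\mathbb N$, and let each branch return $1$ plus the sum of the results of its calls. The recursor then decreases strictly along $\prec$, so $\prec$ is well-founded.
\item With ordinary universes, let $P\delta=\emptyset$ for stuck $\delta$ and $P\delta=\{0\}$ otherwise. Branches exist, so the recursor shows that no $\delta$ is stuck.\qedhere
\end{itemize}
\end{proof}

\begin{example}\label{ex:fail}
The recursor for $\kw{ty}$ in \citet{HPS22} has no variable clause, although $\kw{ctx}$ allows the declaration $a{:}\kw{ty}$. It is therefore not covering in $\LL$, and this matters even without universes. Take the motive $\cbox{\psi,x{:}\kw{trm}\,\kw{o}\vdash\kw{trm}\,\unq{y}}$, with weakenings left implicit. Use $\cbox{x}$ in the branch for $\kw{o}$, and use $\cbox{\kw{lam}\,\unq m\,\unq n\,(\lambda z.\unq{f_n})}$ in the branch for $\kw{arr}\,m\,n$, where $f_n$ is the result of the call on $n$. Applying the recursor to the context $a{:}\kw{ty}$ and to $\cbox a$ gives a closed term of type
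\[
\cbox{a{:}\kw{ty},\ x{:}\kw{trm}\,\kw{o}\vdash\kw{trm}\,a}.
\]
This type is empty over $\LL$. To see this, interpret $\kw{ty}$ as truth values, $\kw{trm}$ as truth, $\kw{o}$ as true, $\kw{arr}$ as implication, and $a$ as false. Hence soundness for the term model needs a variable clause or a smaller schema. Part (2) of the theorem offers a way to keep the rules as they are.
\end{example}

\section{A Generic Domain Category}\label{sec:generic}

To separate open programs, the domain category needs elements that behave like unknown contexts, terms and variables. We add such elements freely.

\subsection{Generic Symbols}

Let $i$ range over $\mathbb R$ and $\eps$ over $\{0,1\}$. The \emph{roots} are a symbol $\circ$ and symbols $r_{S,i,\eps}$ for all schemas $S$. A root stands for a prefix of a context, with $\circ$ standing for the empty prefix. For each root $r$ we define a signature $\Sigma_r$. We start from $\Sigma$ if $r=\circ$, and from $\Sigma_\circ$ otherwise. In $\omega$ stages we then add, for every context $\Psi$ and type $A\in\Ty(\Psi)$ over the signature so far, the constants
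\[
c_{r,\Psi,A,i,\eps}:\Pi\Psi.A \qquad\text{and}\qquad v_{r,\Psi,A,i,\eps}:\Pi\Psi.A .
\]

The CwF $\GG$ has as objects the pairs $(r,\Psi)$ with $\Psi$ a context of $\LF(\Sigma_r)$. Morphisms $(r,\Psi)\to(r',\Phi)$ exist only if $r'=r$ or $r'=\circ$, and they are then the substitutions $\Psi\to\Phi$ of $\LF(\Sigma_r)$. Types, terms, comprehension and $\Pi$-types over $(r,\Psi)$ are those of $\LF(\Sigma_r)$. The terminal object is $(\circ,\cdot)$. The CwF laws are inherited, since $\LF(\Sigma_\circ)\to\LF(\Sigma_r)$ is a morphism.

Let $\Var$ be the least family that is closed under the rules for variables and contains $v_{r,\Psi,A,i,\eps}\,\vec x$ over $(r,\Psi)$, where $\vec x$ lists the variables of $\Psi$. Let $\Ctx_S$ be the least set that is closed under the rules for $S$ and contains the objects $(r_{S,i,\eps},\cdot)$. This makes $\GG$ an inhabited domain model. It depends only on $\Sigma$ and the schemas, and it contains $\LL$.

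\begin{definition}
A presentation is \emph{admissible} if, in $\GG$, every scheme is deterministic and terminating, and the map $\sigma\mapsto B\{\sigma\}$ is injective for every schema element $\Phi\vdash B$.
\end{definition}

By Theorem~\ref{thm:sound}, the conditions on schemes are necessary for a presheaf model over $\GG$ to exist at all. The condition on schemas says that a declaration determines its parameters. Coverage is not required.

\begin{proposition}
The presentations of Examples~\ref{ex:known} and~\ref{ex:second} are admissible.
\end{proposition}
\begin{proof}
We use (LF2). A substitution $\sigma$ is the list of arguments of $(a\,\vec x)\{\sigma\}$, which gives the condition on schemas. In each scheme, the head of the last component $y$ determines the clause. It is a variable or a constant $v$ in a variable clause, and the relevant constant of $\Sigma$ otherwise. Each pattern variable can be recovered as a component of the pattern or as an argument of this head, possibly under binders or weakened. Since weakening is injective, the scheme is deterministic. The last component of a call is a proper subterm of the canonical form of $y$, so the scheme is terminating.
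\end{proof}

From now on we fix an admissible presentation.

\subsection{Reading Back the Domain Level}

A \emph{world} is a computation-level context of the full calculus. We write $W\le W'$ if $W'$ extends $W$ by further declarations, and we leave the corresponding weakening implicit. A set of worlds is \emph{open} if it is upward closed. A \emph{section} over an open set $O$ is a family $(e_W)_{W\in O}$ of expressions, with $e_W$ in context $W$, such that $e_{W'}$ is the weakening of $e_W$ whenever $W\le W'$. An expression in context $W$ gives a section over $\{W'\mid W\le W'\}$. The syntax is countable, so there are at most continuum many sections. There is always the section over the empty set.

We assign to each symbol an open set of worlds at which it is \emph{alive}, and a reading $\rho_W$ at each such world. An item of $\GG$ is alive at $W$ if its roots and all constants in its canonical form are. Its reading is obtained by replacing every symbol by the reading of that symbol.
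\begin{itemize}
\item The root $\circ$ and the symbols of $\Sigma$ are alive everywhere. They read as the empty context and as themselves.
\item For each $S$, index the sections of contexts in $S$ by $\mathbb R$, with repetitions allowed. The root $r_{S,i,\eps}$ is alive on the domain of the $i$-th section and reads as its value.
\item Proceeding by stages, let $O$ be the open set on which $A\in\Ty(r,\Psi)$ is alive. Index by $\mathbb R$ the sections, over open subsets of $O$, of terms $W;\rho_W(r,\Psi)\vdash M_W:\rho_W(A)$. The constant $c_{r,\Psi,A,i,\eps}$ is alive on the domain of the $i$-th section and reads as $\lambda\vec x.M_W$. The constants $v$ are treated in the same way, using only sections of variables.
\end{itemize}
The index $\eps$ plays no role in these definitions. It is used in part (3) of the next lemma, which prepares a support argument of the kind familiar from nominal sets \citep{GP99}.

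\begin{lemma}\label{lem:domain}
The following hold for every world $W$.
\begin{enumerate}
\item The items alive at $W$ are closed under the operations of a CwF with $\Pi$-types. On them, $\rho_W$ is a morphism into $\Syn_W$ that preserves $\Sigma$. If $W\le W'$, then they are alive at $W'$, and $\rho_{W'}$ is the weakening of $\rho_W$.
\item Every section of contexts in $S$ is the reading of an element of $\Ctx_S$. If $A\in\Ty(r,\Psi)$ is alive on $O$, then every section over $O$ of terms of type $\rho(A)$ is the reading of a term of type $A$. A section of variables is the reading of an element of $\Var$.
\item There is an endomorphism $h_W$ of $\GG$, preserving $\Sigma$, $\Var$ and each $\Ctx_S$, whose fixed items are exactly those alive at $W$.
\item The map $\rho_W$ sends alive elements of $\Var$ to variables, and alive elements of $\Ctx_S$ to contexts in $S$.
\end{enumerate}
\end{lemma}
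\begin{proof}
(1) The following argument applies at each stage and so justifies the definition. Let $r$ be alive at $W$, and let $\Sigma_r^W$ consist of the alive symbols of $\Sigma_r$. The type of an alive constant is alive, so this is a signature. By (LF2), the alive items at root $r$ form a copy of $\LF(\Sigma_r^W)$.

The telescopes over $\rho_W(r)$ in $\Syn_W$, with the substitutions that fix this prefix, form a CwF with $\Pi$-types. The readings interpret $\Sigma_r^W$ in it, those of $\Sigma_\circ^W$ being weakened. Now (LF1) yields the morphism $\rho_W$ at root $r$. By uniqueness in (LF1), it agrees on $\LF(\Sigma_\circ^W)$ with the weakening of the morphism at root $\circ$. Hence these morphisms fit together when a substitution $(r,\Psi)\to(\circ,\Phi)$ is read componentwise. Uniqueness also gives compatibility with $W\le W'$.

(2) If the section has index $i$, take $(r_{S,i,0},\cdot)$, or $c_{r,\Psi,A,i,0}\,\vec x$, or $v_{r,\Psi,A,i,0}\,\vec x$, respectively.

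(3) Let $h=h_W$ fix $\circ$ and $\Sigma$, and define by stages
\[
h(r_{S,i,\eps})=r_{S,i,\eps'},\qquad h(c_{r,\Psi,A,i,\eps})=c_{hr,h\Psi,hA,i,\eps'},
\]
and similarly for $v$. Here $\eps'=\eps$ if the symbol is alive at $W$, and $\eps'=1-\eps$ otherwise. This renaming respects the types of constants, so it induces an endomorphism of $\GG$. It preserves the generators of $\Var$ and $\Ctx_S$, and hence these sets. By induction on stages it fixes every alive symbol, and it visibly moves every other symbol. Since it acts on canonical forms by renaming, the claim follows from their uniqueness.

(4) We use induction on the generation of the two sets. For $\Var$, and for the base cases of $\Ctx_S$, the claim holds by construction. Extension by a declaration is immediate for $\kw{ctx}$. Otherwise, suppose that an element of $\Ctx_S$ extended by $B\{\sigma\}$ is alive. Then $B\{h\sigma\}=h(B\{\sigma\})=B\{\sigma\}$, so $h\sigma=\sigma$ by admissibility. Thus $\sigma$ is alive, and $\rho_W(B\{\sigma\})=B\{\rho_W\sigma\}$ is allowed by $S$.
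\end{proof}

\section{From Presheaves Back to Contextual Types}\label{sec:complete}

We now work over $\GG$ with nonempty universes. We first read sets as types and their elements as terms. This does not depend on the interpretation of recursors, so we can afterwards use it to choose their defaults.

\subsection{Reading Sets as Types}

For a section $\tau$ of types over an open set $O$, put
\[
\Gen(\tau)=\{\langle5,(\tau,t)\rangle\mid t\text{ is a section of terms of type $\tau$ over an open subset of }O\}.
\]
This set is nonempty and belongs to $\UU_0$, as we may code syntax by hereditarily finite sets.

For each $X\in\bigcup_k\UU_k$ and each world $W$, we define a \emph{label} $\ell_W(X)$, which is either undefined or a domain of discourse in $W$. When it is defined, we also define a partial function from $X$ to the terms of $\ell_W(X)$ in $W$. If this function sends $x$ to $t$, we say that \emph{$x$ reads as $t$ at $W$}. The set $X$ will be clear from the context.
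\begin{enumerate}
\item[(a)] $\Sch(S)$ has label $S$. An alive $\Psi$ reads as $\rho_W(\Psi)$.
\item[(b)] If $A\in\Ty(\Psi)$ is alive at $W$, then $\Bx(\Psi,A)$ has label $\cbox{\rho_W\Psi\vdash\rho_WA}$, and an alive $M$ reads as $\cbox{\rho_WM}$. The same goes for $\Bx_v$ and $\vdash_v$.
\item[(c)] If $W$ is in the domain of $\tau$, then $\Gen(\tau)$ has label $\tau_W$. The element $(\tau,t)$ reads as $t_W$ when this is defined.
\item[(d)] $\UU_k$ has label $\Univ_k$. An element $Z$ reads as $\ell_W(Z)$ when this is a type of level $k$.
\item[(e)] Let $X=\prod_{z\in Z}Y_z$ with $Z$ and all $Y_z$ nonempty. Suppose that $\ell_W(Z)=\dd$, and that $\tau$ is a type in $W,y{:}\dd$ such that
\[
\ell_{W'}(Y_z)=\tau[a/y]\quad\text{whenever $W'\geq W$ and $z$ reads as $a$ at $W'$.}
\]
Then $X$ has label $(y:\dd)\To\tau$. A function $f$ reads as $t$ at $W$ if $f(z)$ reads as $t\,a$ at $W'$ whenever $W'\ge W$ and $z$ reads as $a$ at $W'$.
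\end{enumerate}
In all other cases the label is undefined.

\begin{lemma}\label{lem:read}
Labels and readings are well defined and have the following properties.
\begin{description}
\item[Monotonicity.] A label or reading at $W$ persists, by weakening, at every $W'\ge W$.
\item[Realisation.] If $X$ has a label at every world of an open set $O$, and $t$ is a section over $O$ of terms of these labels, then some $x\in X$ reads as $t_W$ at every $W\in O$.
\end{description}
\end{lemma}
\begin{proof}
We first check that a set falls under at most one clause, and in only one way. In (a)--(c) the elements are Kuratowski pairs $\langle n,w\rangle$ with $2\le n\le5$, and any one element determines the clause and its parameters. Such a pair is not a function, since its member $\{n\}$ is not an ordered pair. In (e) all elements are functions. The set $\UU_k$ contains $\{\emptyset\}$, which is neither a pair nor a function, and it determines $k$. Finally, a product as in (e) determines its factors: $Z$ is the domain of any element, and $Y_z=\{f(z)\mid f\in X\}$ by the axiom of choice.

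The definition is by lexicographic recursion on the least $k$ with $X\in V_{\kappa_k}$ and the least rank of an element of $X$. In (d) the first component decreases. In (e) the first component does not increase. The second decreases, because $z$ and $f(z)$ have smaller rank than $f$. We prove single-valuedness, monotonicity and realisation along the same recursion.

For (a) and (b), they follow from Lemma~\ref{lem:domain}, whose part (4) ensures that the readings are well-typed. For (c), they hold by construction. For (d), monotonicity is inherited from the elements, and a section $\tau$ of terms of $\Univ_k$ is realised by $\Gen(\tau)$. If $X$ has no labels, then $O$ is empty and any element of $X$ will do.

Consider (e). Let $W^+=W,y{:}\dd$. By realisation for $Z$, some $z$ reads as the variable $y$ at $W^+$. Any $\tau$ as in the clause must then be $\ell_{W^+}(Y_z)$, so the label is unique. If $f$ reads as $t$ at $W$, then $f(z)$ reads as $t\,y$ at $W^+$. This determines $t\,y$, and hence determines $t$ by $\eta$. Monotonicity holds because the conditions quantify over all later worlds.

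For realisation in (e), let $t$ be a section over $O$. For $z\in Z$, let $O_z$ be the open set of $W\in O$ at which $z$ has a reading $a_W$. On $O_z$, the set $Y_z$ is labelled by the type of $t_W\,a_W$, and these terms form a section. Choose $f(z)\in Y_z$ realising it. Then $f$ reads as $t_W$ at every $W\in O$.
\end{proof}

The proof shows why we realise sections over arbitrary open sets. A semantic argument $z$ may have unrelated readings at incomparable worlds, and the one value $f(z)$ has to serve all of them.

\subsection{Reading Back the Computation Level}

For $\gamma\in\sem\Gamma$ and $s:W\to\Gamma$, we define $\gamma\Vdash_Ws$ by recursion on $\Gamma$. It always holds for the empty context. For $\Gamma,y{:}\dd$, we have $(\gamma,x)\Vdash_W(s,a)$ if $\gamma\Vdash_Ws$, the set $\sem\dd\gamma$ has label $\dd[s]$ at $W$, and $x$ reads as $a$ at $W$. This relation is monotone in $W$, and $s$ is determined by $\gamma$ and $W$.

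\begin{lemma}[Fundamental lemma]\label{lem:fund}
The defaults can be chosen so that the following hold for all expressions in context $\Gamma$, whenever $\gamma\Vdash_Ws$.
\begin{enumerate}
\item For a domain-level expression $e$, the item $\sem e\gamma$ is alive at $W$, and $\rho_W(\sem e\gamma)=e[s]$.
\item For a domain of discourse $\dd$, we have $\ell_W(\sem\dd\gamma)=\dd[s]$.
\item For a term $t:\dd$, the element $\sem t\gamma$ of $\sem\dd\gamma$ reads as $t[s]$ at $W$.
\item For a substitution $s':\Gamma\to\Gamma'$, we have $\sem{s'}\gamma\Vdash_Ws'\circ s$.
\end{enumerate}
\end{lemma}
\begin{proof}[Proof, except for recursors]
We use induction on the formation of expressions, for all $W$, $\gamma$ and $s$ at once. Each claim depends only on the $\equiv$-class of the expression, so the equality rules need no argument.

Computation-level variables and the operators on substitutions are handled by the definition of $\Vdash$. For $e[s']$, apply the hypothesis for $e$ to the pair supplied by (4) for $s'$. The domain-level operators are handled by Lemma~\ref{lem:domain}(1).

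Schemas, contextual types and both directions of their bijections are instances of clauses (a) and (b). For example, if $\sem t\gamma$ reads as $t[s]$, then its underlying term $M$ is alive and $\cbox{\rho_WM}=t[s]$. Hence $\rho_WM=\unq t[s]$. By clause (d), claim (2) for a type of level $k$ is equivalent to claim (3) for the corresponding term of $\Univ_k$. The same clause labels $\Univ_k$ itself.

For $(y:\dd)\To\tau$, the factors of the denotation are $Z=\sem\dd\gamma$ and $Y_z=\sem\tau(\gamma,z)$. The hypothesis for $\dd$ gives the label of $Z$. If $z$ reads as $a$ at $W'\ge W$, then $(\gamma,z)\Vdash_{W'}(s,a)$, so $\ell_{W'}(Y_z)=\tau[s,a]$. This is the condition in (e). For an abstraction with body $t$, the same reasoning shows that $\sem t(\gamma,z)$ reads as $t[s,a]$, which is the required application by $\beta$. Application is clause (e) with $W'=W$.
\end{proof}

In particular, the lemma now holds for all first-order expressions, whatever the defaults are.

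\begin{lemma}\label{lem:env}
Suppose that claim (2) of Lemma~\ref{lem:fund} holds for the declarations of $\Gamma$. Then for every $s:W\to\Gamma$ there is a $\gamma$ with $\gamma\Vdash_Ws$.
\end{lemma}
\begin{proof}
We use induction on $\Gamma$. Given $(s,a)$ and $\gamma\Vdash_Ws$, the set $\sem\dd\gamma$ has label $\dd[s]$ at $W$. By realisation, one of its elements reads as $a$.
\end{proof}

\subsection{Reading Back Recursors}

The next lemma says that a match in the model can be replayed in the syntax, in the same world.

\begin{lemma}\label{lem:match}
Let $\theta\in\sem{\Theta_j}$ and $\pi_0\theta\Vdash_Ws$. Then there is an $s'$ with $\theta\Vdash_Ws'$ and $s=\pi_0\circ s'$.
\end{lemma}
\begin{proof}
An environment for a first-order context is related to some substitution at $W$ if and only if all its components are alive at $W$. This follows by induction on the context, from clauses (a) and (b) and the first-order case of Lemma~\ref{lem:fund}. So $\pi_0\theta$ is alive.

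The endomorphism $h_W$ preserves all structure of a domain model. It therefore acts componentwise on such environments and commutes with first-order substitutions. We get $\pi_0(h_W\theta)=h_W(\pi_0\theta)=\pi_0\theta$, and determinism gives $h_W\theta=\theta$. Thus $\theta$ is alive, and $\theta\Vdash_Ws'$ for some $s'$. Finally $\pi_0\theta\Vdash_W\pi_0\circ s'$, so $s=\pi_0\circ s'$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:fund} for recursors]
Say that a semantic motive $P$ \emph{tracks} a motive $\vec\tau$ in context $W$ if
\[
\ell_{W'}(P\delta)=\tau_i[s]\quad\text{whenever $W'\ge W$, $\delta\in\sem{\Delta_i}$ and $\delta\Vdash_{W'}s$.}
\]
At most one motive is tracked at $W$. Indeed, Lemma~\ref{lem:env} provides a $\delta$ related to the projection $(W,\Delta_i)\to\Delta_i$, and then $\tau_i=\ell_{W,\Delta_i}(P\delta)$. The worlds at which $P$ tracks a motive form an open set $O_P$, and the tracked motives form a section over it.

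Let $P$ track $\vec\tau$ at $W$. If $W'\geq W$ and $\theta\Vdash_{W'}s'$, then $\pi_l\theta\Vdash_{W'}\pi_l\circ s'$, so $P(\pi_l\theta)$ has label $\vec\tau[\pi_l][s']$ at $W'$. Applying clause (e) to each product in \eqref{eq:rectype}, from the inside out, shows that $\ell_W(I_i(P))=\iota_i(\vec\tau)$. By realisation, we may therefore \emph{choose the default $R_i(P)\in I_i(P)$ so that it reads as $\rec_i^{\vec\tau}$ throughout $O_P$}. Theorem~\ref{thm:sound}(2) turns this choice into a presheaf model.

We claim that $\Rec_i(P)$ also reads as $\rec_i^{\vec\tau}$ at $W$. Fix $W'\ge W$ and branches $\vec B$ that read as $\vec b$ at $W'$. By clause (e) and monotonicity, it suffices to show that
\[
\delta\Vdash_{W'}s\quad\text{implies that}\quad\Rec(P)\,\vec B\,\delta\ \text{ reads as }\ \rec\ \vec b\ s\ \text{ at }W'.
\]
We use well-founded induction on $\delta\in\Ind$. If $\delta$ is stuck, the value is $R_i(P)\,\vec B\,\delta$, and the claim holds by the choice of the default. Otherwise $\delta=\pi_0\theta$ for some $\theta\in\sem{\Theta_j}$. Lemma~\ref{lem:match} gives $\theta\Vdash_{W'}s'$ with $s=\pi_0\circ s'$. For $l\geq1$ we have $\pi_l\theta\Vdash_{W'}\pi_l\circ s'$, so by induction the $l$-th recursive value reads as $\rec\ \vec b\ (\pi_l\circ s')$. Since $B_j$ reads as $b_j$, the right-hand side of \eqref{eq:Rec} reads as
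\[
b_j\ s'\ (\rec\ \vec b\ (\pi_1\circ s'))\cdots(\rec\ \vec b\ (\pi_n\circ s')).
\]
By \eqref{eq:rec}, this is $\rec\ \vec b\ s$.

Now consider $\Gamma\vdash\rec_i^{\vec\tau}$ in the main induction, with $\gamma\Vdash_Ws$. The hypothesis for $\vec\tau$ says that $P=\sem{\vec\tau}(\gamma,-)$ tracks $\vec\tau[s]$ at $W$. So $\sem{\rec_i^{\vec\tau}}\gamma=\Rec_i(P)$ reads as $\rec_i^{\vec\tau}[s]$, as required.
\end{proof}

We call the presheaf model over $\GG$ with these defaults the \emph{generic model}.

\begin{theorem}[Soundness and completeness]\label{thm:complete}
For every admissible presentation, the following equivalences hold in the generic model for all well-formed expressions.
\begin{enumerate}
\item $\Gamma\vdash t\equiv t':\dd$ if and only if $\sem t=\sem{t'}$.
\item $\Gamma\vdash\dd\equiv\dd'$ if and only if $\sem\dd=\sem{\dd'}$.
\item $\Gamma;\Psi\vdash M\equiv M':A$ if and only if $\sem M=\sem{M'}$.
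\end{enumerate}
The same holds for domain-level contexts and types, and for substitutions at both levels.
\end{theorem}
\begin{proof}
Soundness is Theorem~\ref{thm:sound}. For the converse, Lemma~\ref{lem:env} gives a $\gamma$ with $\gamma\Vdash_\Gamma\mathrm{id}$. By Lemma~\ref{lem:fund}, every expression $e$ in context $\Gamma$ is recovered from $\sem e\gamma$ as its label or reading at the world $\Gamma$. Labels and readings are single-valued.
\end{proof}

The proof never requires the calculus to have universes. If they are omitted, we delete clause (d) and nothing else changes. So the theorem also applies to the dependently typed calculus of \citet{HPS22}, with its recursors as printed. At the other extreme, the empty presentation gives Friedman's theorem for dependent types.

\begin{corollary}
Interpret the theory of $\Pi$-types and universes in sets, with full products and with $\Univ_k$ denoting $V_{\kappa_k}\setminus\{\emptyset\}$. Then two terms, or two types, are $\beta\eta$-equal if and only if they have the same denotation.
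\end{corollary}

Completeness also yields syntactic properties that are usually derived from normalisation. \citet{Carneiro26} give a different, domain-theoretic route to injectivity without normalisation.

\begin{corollary}
For every admissible presentation, the following are true.
\begin{enumerate}
\item (Strengthening.) If $e$ and $e'$ are well-formed in $\Gamma$ and equal in $\Gamma,\Gamma'$, then they are equal in $\Gamma$.
\item (Injectivity.) Equal function types have equal domains and codomains. Equal contextual types have equal contexts and types. Types built by different rows of Fig.~\ref{fig:formers} are never equal.
\item (Conservativity.) Two LF terms over $\Sigma$ that are equal in some context $\Gamma$ are equal in LF.
\end{enumerate}
\end{corollary}
\begin{proof}
All denotations of domains of discourse are nonempty. So $\sem{\Gamma,\Gamma'}\to\sem\Gamma$ is surjective, which gives (1) by the theorem, and $\sem\Gamma$ is nonempty. For (2), we showed in Lemma~\ref{lem:read} that a set determines its clause and its parameters, and we apply the theorem to these parameters. For (3), an LF term over $\Sigma$ denotes itself in $\LL\subseteq\GG$.
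\end{proof}

\section{Connection with the Term Model}\label{sec:term}

The generic model departs from the most obvious model in two ways: it has generic symbols, and its universes omit the empty set. In this section we determine what the term model achieves, and we show why both departures are needed.

\subsection{Closed Programs}

Determinism and termination pass from $\GG$ to its submodel $\LL$. So if all schemes are covering in $\LL$, Theorem~\ref{thm:sound}(1) gives a presheaf model over $\LL$. We call it the \emph{standard model}. Coverage holds for the recursor on $\kw{tm}$ and for Example~\ref{ex:second}. There, contexts declare only atomic types, so by (LF2) every term of atomic type is a variable or an applied constant.

\begin{theorem}[Canonicity and adequacy]
Let the presentation be admissible, with all schemes covering in $\LL$. Then every closed term $t:\cbox{\Psi\vdash A}$ is definitionally equal to $\cbox M$, where $M$ is the LF term denoted by $t$ in the standard model. Hence two such terms are definitionally equal if and only if they are equal in the standard model.
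\end{theorem}
\begin{proof}
We work in the generic model. By the recursion of Lemma~\ref{lem:read}, we assign to some sets $X$ a subset $X^*$ of \emph{pure} elements.
\begin{itemize}
\item For $\Sch(S)$, it is the set $\Ctx_S$ of $\LL$.
\item For $\Bx(\Psi,A)$ and $\Bx_v(\Psi,A)$ with $\Psi$ and $A$ in $\LL$, it consists of the elements in $\LL$.
\item For $\UU_k$, it consists of those $Z$ for which $Z^*$ is defined.
\item For $\prod_{z\in Z}Y_z$, it is defined when $Z^*$ and all $Y_z^*$ with $z\in Z^*$ are. It consists of the $f$ with $f(z)\in Y_z^*$ for all $z\in Z^*$.
\end{itemize}
Let $\gamma$ have pure components. We claim that domain-level expressions denote items of $\LL$, which lie in its $\Ctx_S$ when they are derivably in $S$. We also claim that $(\sem\dd\gamma)^*$ is defined and that terms denote pure elements.

The proof is an induction on expressions and on derivations of $\Psi\in S$. The domain-level cases hold because $\LL$ is a submodel. The cases from Fig.~\ref{fig:formers} restate the four clauses above. For a recursor, a pure argument $\delta$ is an environment over $\LL$. By coverage it is $\pi_0\theta$ for a pure $\theta$, and the calls $\pi_l\theta$ are again pure. Well-founded induction on \eqref{eq:Rec} shows that pure branches give a pure result.

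Thus a closed $t$ denotes some $M$ in $\LL$. On $\LL$, the map $\rho$ is the inclusion of LF into the calculus. So Lemma~\ref{lem:fund}, at the empty world, gives $t\equiv\cbox M$. By soundness, $t$ denotes $M$ in the standard model as well.
\end{proof}

\subsection{Open Programs}

Adequacy does not extend to open programs. Empty types are a known obstacle to equational completeness \citep{MMMS87}, and induction is a second one.

\begin{proposition}
For an admissible presentation with universes, a presheaf model over $\DD$ is incomplete in each of the following cases.
\begin{enumerate}
\item It has ordinary universes.
\item Some scheme is covering in $\DD$ but not in $\GG$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) The context $e{:}(X{:}\Univ_0)\To X,\ Y{:}\Univ_0,\ Z{:}\Univ_0$ denotes the empty set, so $Y$ and $Z$ have the same denotation. They differ in the generic model and are therefore not definitionally equal.

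(2) Let some element of $\sem{\Delta_i}$ be stuck in $\GG$. In the context $X{:}\Univ_0,\ z{:}X,\ \delta{:}\Delta_i$, let $t$ be the recursor with constant motive $X$ and with branches constantly $z$, applied to $\delta$. Over $\DD$ we have $\sem t=\sem z$, since every $\delta$ matches a clause. Over $\GG$, Theorem~\ref{thm:sound}(2) allows a default that is constantly $1$ for the constant motive $\{0,1\}$. Taking $z=0$ and a stuck $\delta$ separates $t$ from $z$, so $t\not\equiv z$.
\end{proof}

None of the schemes in our examples is covering in $\GG$, because no pattern has a generic constant $c$ as its head. For them, a complete model must therefore contain stuck elements. Nor can the standard model be made complete by adding effective rules to the calculus.

\begin{proposition}
For the recursor on $\kw{tm}$, equality in the standard model of closed terms of type $\cbox{\cdot\vdash\kw{tm}}\To\cbox{\cdot\vdash\kw{tm}}$ is not recursively enumerable.
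\end{proposition}
\begin{proof}
Define numerals by $\underline0=\kw{lam}\,\lambda x.x$ and $\underline{n+1}=\kw{app}\ \underline n\ \underline0$. With the constant motive $\cbox{\cdot\vdash\kw{tm}}$, the recursor defines a function $\mathit{num}$ that returns $\underline0$ on variables and abstractions, and the successor of the first recursive result on applications. It maps every term to a numeral and fixes the numerals.

The recursor also implements primitive recursion on numerals: in the application branch, $\mathit{num}$ recovers the predecessor as a closed term. So from a primitive recursive function $f$ we can compute a closed program $F$ that represents it. The composite of $\mathit{num}$ and $F$ denotes the constant function $\underline0$ exactly when $f$ is identically zero. This property of $f$ is $\Pi^0_1$-complete.
\end{proof}

\section{Conclusion}

We have shown that the presheaf semantics of contextual types covers \cocon with universes, arbitrary signatures and all admissible recursors, and that one presheaf model captures its definitional equality exactly. The term model suffices for closed programs of contextual type. For open programs, unknown computations have to be represented by generic elements, and no context may denote the empty set.

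Our construction uses the axiom of choice and continuum many symbols, and it does not give a decision procedure. It remains to find conditions on admissible schemes under which definitional equality is decidable. It would also be interesting to know whether the method extends to layered theories such as DeLaM \citep{HP24}, in which programs can analyse the code of types as well as terms.

\begin{thebibliography}{99}

\bibitem[Awodey and Rabe(2011)]{AR11}
S.~Awodey and F.~Rabe. 2011. Kripke semantics for Martin-L\"of's extensional type theory. \emph{Logical Methods in Computer Science} 7(3).

\bibitem[Berardi and Berline(2002)]{BB02}
S.~Berardi and C.~Berline. 2002. $\beta\eta$-complete models for System F. \emph{Mathematical Structures in Computer Science} 12(6).

\bibitem[Berger and Schwichtenberg(1991)]{BS91}
U.~Berger and H.~Schwichtenberg. 1991. An inverse of the evaluation functional for typed $\lambda$-calculus. In \emph{LICS 1991}.

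\bibitem[Carneiro et~al.(2026)]{Carneiro26}
M.~Carneiro, T.~Coquand, A.~Frabetti Mathieu, M.~Lennon-Bertrand, P.-A.~Melli\`es, and S.~Weirich. 2026. Definitional inversion, without normalisation. arXiv:2607.13662.

\bibitem[Cartmell(1986)]{Cartmell86}
J.~Cartmell. 1986. Generalised algebraic theories and contextual categories. \emph{Annals of Pure and Applied Logic} 32.

\bibitem[Coquand(2019)]{Coquand19}
T.~Coquand. 2019. Canonicity and normalization for dependent type theory. \emph{Theoretical Computer Science} 777.

\bibitem[Dybjer(1995)]{Dybjer95}
P.~Dybjer. 1995. Internal type theory. In \emph{TYPES 1995}, LNCS 1158.

\bibitem[Friedman(1975)]{Friedman75}
H.~Friedman. 1975. Equality between functionals. In \emph{Logic Colloquium}, Lecture Notes in Mathematics 453.

\bibitem[Gabbay and Pitts(1999)]{GP99}
M.~Gabbay and A.~Pitts. 1999. A new approach to abstract syntax involving binders. In \emph{LICS 1999}.

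\bibitem[Harper et~al.(1993)]{HHP93}
R.~Harper, F.~Honsell, and G.~Plotkin. 1993. A framework for defining logics. \emph{Journal of the ACM} 40(1).

\bibitem[Harper and Licata(2007)]{HL07}
R.~Harper and D.~Licata. 2007. Mechanizing metatheory in a logical framework. \emph{Journal of Functional Programming} 17(4--5).

\bibitem[Harper and Pfenning(2005)]{HP05}
R.~Harper and F.~Pfenning. 2005. On equivalence and canonical forms in the LF type theory. \emph{ACM Transactions on Computational Logic} 6(1).

\bibitem[Hofmann(1997)]{Hofmann97}
M.~Hofmann. 1997. Syntax and semantics of dependent types. In \emph{Semantics and Logics of Computation}. Cambridge University Press.

\bibitem[Hofmann(1999)]{Hofmann99}
M.~Hofmann. 1999. Semantical analysis of higher-order abstract syntax. In \emph{LICS 1999}.

\bibitem[Hu and Pientka(2023)]{HP23}
J.~Z.~S.~Hu and B.~Pientka. 2023. Layered modal type theories. arXiv:2305.06548.

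\bibitem[Hu and Pientka(2024)]{HP24}
J.~Z.~S.~Hu and B.~Pientka. 2024. DeLaM: A dependent layered modal type theory for meta-programming. arXiv:2404.17065.

\bibitem[Hu et~al.(2022)]{HPS22}
J.~Z.~S.~Hu, B.~Pientka, and U.~Sch\"opp. 2022. A category theoretic view of contextual types: from simple types to dependent types. \emph{ACM Transactions on Computational Logic} 23(4). arXiv:2206.02831.

\bibitem[Meyer et~al.(1987)]{MMMS87}
A.~Meyer, J.~Mitchell, E.~Moggi, and R.~Statman. 1987. Empty types in polymorphic lambda calculus. In \emph{POPL 1987}.

\bibitem[Mitchell and Moggi(1991)]{MM91}
J.~Mitchell and E.~Moggi. 1991. Kripke-style models for typed lambda calculus. \emph{Annals of Pure and Applied Logic} 51.

\bibitem[Nanevski et~al.(2008)]{NPP08}
A.~Nanevski, F.~Pfenning, and B.~Pientka. 2008. Contextual modal type theory. \emph{ACM Transactions on Computational Logic} 9(3).

\bibitem[Pientka and Abel(2015)]{PA15}
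B.~Pientka and A.~Abel. 2015. Well-founded recursion over contextual objects. In \emph{TLCA 2015}.

\bibitem[Pientka and Sch\"opp(2020)]{PS20}
B.~Pientka and U.~Sch\"opp. 2020. Semantical analysis of contextual types. In \emph{FoSSaCS 2020}.

\bibitem[Pientka et~al.(2019)]{PTAFZ19}
B.~Pientka, D.~Thibodeau, A.~Abel, F.~Ferreira, and R.~Zucchini. 2019. A type theory for defining logics and proofs. In \emph{LICS 2019}. arXiv:1905.02617.

\bibitem[Streicher(1991)]{Streicher91}
T.~Streicher. 1991. \emph{Semantics of Type Theory}. Birkh\"auser.

\end{thebibliography}

\end{document}
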